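\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}

\title[Causal geodesics in convex stationary regions]{Causal geodesics in convex stationary regions. A short proof of existence and multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caponio, Germinario and S\'anchez proved that, under a compactness hypothesis, a region of a standard stationary spacetime has time-convex boundary exactly when every event can be joined to every stationary line by a first-arriving timelike geodesic of any prescribed length. If the region is not contractible, there are then infinitely many connecting geodesics of that length. We give a short proof of this theorem and of its lightlike counterpart, with the original regularity ($C^{1,1}$ metric, $C^2$ boundary). A one-variable estimate shows that short geodesics with endpoints in the closed region cannot leave it. After that, Birkhoff's shortening on a compact set of polygons replaces penalization, the Palais--Smale condition and Lusternik--Schnirelmann theory.
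\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A particle is emitted inside a stationary region $D\times\R$ and has a proper time $\ell$ in which to reach an observer at rest. Can it do so in free fall, without leaving the region, and in how many ways? The same can be asked of a light ray.

Caponio, Germinario and S\'anchez answered both questions in \cite[Theorems 5.3 and 5.7]{cgs}. First-arriving geodesics always exist if and only if the boundary is time-convex or, for light rays, light-convex. Their number need not be large, but if $D$ is not contractible there are infinitely many further connecting geodesics. The proof translates the problem into Finsler geometry, following \cite{cjm,cjs}, and then adapts a theorem on convex domains due to Bartolo and the same authors \cite{bcgs}, with a refinement from \cite{cap} for $C^2$ boundaries. The difficulty lies in that theorem. It is proved by penalizing the energy near $\partial D$, finding critical points of the penalized functionals on a Hilbert manifold of curves, and passing to the limit.

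Several parts of this picture have been studied separately. The equivalence of infinitesimal and local convexity goes back to Bishop \cite{bis}, and was extended in \cite{bcgs,cap,hu,hs}. Herrera and S\'anchez \cite{hs} have also characterized causal simplicity by light-convexity for globally hyperbolic cone structures with timelike boundary; their main theorems do not concern multiplicity or prescribed length. Curve shortening and broken geodesics are classical \cite{bir,mil}, and were applied to light rays in \cite{uhl,gmp}. They are mentioned as an alternative method in \cite{cjm}, for manifolds without boundary, and in \cite{cap}, for existence in a domain.

Here we prove the two theorems of \cite{cgs} in full, including the Finslerian theorem behind them, without using any result of the papers just cited. The idea is to let curves touch the boundary. Along a geodesic, a suitable defining function $\rho$ of $\partial D$ satisfies $\ddot\rho\le C(|\rho|+|\dot\rho|)$ on \emph{both} sides of $\partial D$. One integration of this inequality shows that short geodesics with endpoints in $\bar D$ stay in $\bar D$, and that a geodesic in $\bar D$ with endpoints in $D$ never meets $\partial D$. Curves can therefore be shortened in $\bar D$, where there is compactness, as if no boundary were present.

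Section~\ref{s2} contains this argument and the resulting theorem on Finsler domains (Theorem~\ref{finsler}). Section~\ref{s3} derives the known correspondence between stationary spacetimes and Randers metrics. In Section~\ref{s4} we deduce the lightlike result (Theorem~\ref{light}) and the main, timelike one (Theorem~\ref{time}), and compare the proof with the earlier ones. Section~\ref{s5} collects the conclusions.

\section{Convex domains of Finsler manifolds}\label{s2}

\subsection{Short geodesics}
Let $(M,F)$ be a connected Finsler $n$-manifold, not necessarily reversible, whose fundamental tensor is $C^{1,1}_{\rm loc}$ on $TM\setminus0$. We use only charts in which this regularity holds. \emph{Paths} are continuous and \emph{curves} are piecewise $C^1$. The length and energy of a curve are
\[
\ell_F(\gamma)=\int F(\dot\gamma)\,\de s,\qquad E(\gamma)=\int F(\dot\gamma)^2\,\de s,
\]
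and $d$ is the associated non-symmetric distance. Geodesics have constant speed, possibly zero. In a chart they solve $\ddot x=G(x,\dot x)$, where $G^k(x,y)=-\gamma^k_{ij}(x,y)y^iy^j$ and $\gamma^k_{ij}$ are the formal Christoffel symbols. Thus $G$ is positively $2$-homogeneous in $y$ and locally Lipschitz, zero section included.

The following fact is standard \cite{whi,min}. We include a proof because of the low regularity.

\begin{lem}\label{segment}
For each compact $K\subset M$ there is $\delta>0$ with the following property. If $x_0\in K$ and $d(x_0,x_1)\le\delta$, exactly one geodesic $[0,1]\to M$ of length at most $\delta$ goes from $x_0$ to $x_1$. It depends continuously on $(x_0,x_1)$ and, up to parametrization, it is the only shortest curve from $x_0$ to $x_1$.
\end{lem}

\begin{proof}
For small $\delta$, all curves of length at most $2\delta$ from $x_0$ stay in one of finitely many relatively compact coordinate balls. The Arzel\`a--Ascoli theorem gives a shortest Lipschitz path $\sigma$. Any such path, parametrized with constant speed, minimizes $E$, so $\partial_yF^2(\sigma,\dot\sigma)$ is a primitive of $\partial_xF^2(\sigma,\dot\sigma)$. The Legendre map is a $C^1$ diffeomorphism off the zero section. Hence $\sigma$ is $C^1$, then $C^2$, and it is a geodesic.

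Let $v$ be the difference of two geodesics as in the statement. Since $v(0)=v(1)=0$, we have $\|v\|_\infty\le\|\dot v\|_\infty\le\|\ddot v\|_\infty$. By homogeneity, $G$ has Lipschitz constant $O(\delta)$ on $\{F\le\delta\}$, so $\|\ddot v\|_\infty\le C\delta(\|v\|_\infty+\|\dot v\|_\infty)$. Thus $v=0$ if $2C\delta<1$. Continuity follows from uniqueness and Arzel\`a--Ascoli.
\end{proof}

We call this geodesic, affinely parametrized on any interval, the \emph{segment} from $x_0$ to $x_1$. By the Cauchy--Schwarz inequality, it is the only minimizer of $E$ among the curves on that interval with these endpoints.

\subsection{Convexity of the boundary}
Let $D\subset M$ be a $C^2$ domain. That is, $D$ is open and connected, and near each boundary point $D=\{\phi>0\}$ for a $C^2$ function $\phi$ with $\de\phi\ne0$. Put $H_\phi(y)=(\phi\circ\gamma)''(0)$, where $\gamma$ is the geodesic with $\dot\gamma(0)=y$. The boundary is
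\begin{itemize}
\item \emph{infinitesimally convex} if $H_\phi\le0$ on $T\partial D$ (the sign of $H_\phi$ there does not depend on the choice of $\phi$);
\item \emph{locally convex} if for each $x\in\partial D$ there is $\eps>0$ such that all unit speed geodesics with $\dot\gamma(0)\in T_x\partial D$ avoid $D$ for $|s|\le\eps$.
\end{itemize}
The second condition clearly implies the first. All that we need from the first comes from the next lemma.

\begin{lem}\label{ode}
Let $C,\lambda>0$ satisfy $C\lambda(1+\lambda)<1$, and let $\rho$ be a $C^2$ function on an interval of length at most $\lambda$ with
\begin{equation}\label{ineq}
\ddot\rho\le C(|\rho|+|\dot\rho|).
\end{equation}
If $\dot\rho(a)=0$ and $\rho(a)\le0\le\rho(b)$, then $\rho(a)=\rho(b)=0$.
\end{lem}

\begin{proof}
Otherwise $\rho(a)<\rho(b)$. As \eqref{ineq} is invariant under $s\mapsto-s$, we may assume $a<b$. Then $m=\max_{[a,b]}\dot\rho>0$, and on $[a,b]$
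\[
-m\lambda\le\rho(b)-m\lambda\le\rho\le\rho(a)+m\lambda\le m\lambda .
\]
Choose $s_1\in[a,b]$ with $\dot\rho(s_1)=m$, and let $s_0$ be the last zero of $\dot\rho$ in $[a,s_1]$. Then $0\le\dot\rho\le m$ on $[s_0,s_1]$, which gives the contradiction
\[
m=\int_{s_0}^{s_1}\ddot\rho\,\de s\le C\lambda(m\lambda+m)<m.\qedhere
\]
\end{proof}

\begin{prop}\label{boundary}
If $\partial D$ is infinitesimally convex, then:
\begin{itemize}
\item[(a)] $\partial D$ is locally convex;
\item[(b)] every geodesic $\gamma\colon[0,1]\to\bar D$ with endpoints in $D$ lies in $D$;
\item[(c)] for compact $K\subset\bar D$, the number $\delta=\delta(K)$ of Lemma~\ref{segment} can be chosen so that the segments from points of $K$ to points of $\bar D$ lie in $\bar D$.
\end{itemize}
\end{prop}

\begin{proof}
Each point of $\partial D$ lies in a relatively compact coordinate box $V=V'\times I$ in which $D$ is defined by $\phi(x)=x^n-f(x')$. Here $x=(x',x^n)$, and $f\colon V'\to I$ is $C^2$ with bounded differential. In this box
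\[
H_\phi(x,y)=\de\phi_x\big(G(x,y)\big)-\de^2f_{x'}(y',y').
\]
Put $\bar x=x-\phi(x)e_n$ and $\bar y=y-\de\phi_x(y)e_n$. Only the last components have changed, so $\de\phi_{\bar x}=\de\phi_x$ and the term with $\de^2f$ is the same at $(x,y)$ and $(\bar x,\bar y)$. Moreover $(\bar x,\bar y)\in T\partial D$. Hence, for unit vectors $y$,
\begin{align*}
H_\phi(x,y)&\le H_\phi(x,y)-H_\phi(\bar x,\bar y)\\
&=\de\phi_x\big(G(x,y)-G(\bar x,\bar y)\big)\le C\big(|\phi(x)|+|\de\phi_x(y)|\big).
\end{align*}
So there is $\lambda_V>0$ such that Lemma~\ref{ode} applies to $\rho=\phi\circ\gamma$ for every unit speed geodesic $\gamma$ in $V$ of length at most $\lambda_V$.

(a) If $\rho(0)=\dot\rho(0)=0$, the lemma excludes positive values of $\rho$.

(b) Wherever $\gamma$ meets $\partial D$ it is tangent to it. By (a), the closed set $\gamma^{-1}(\partial D)$ is also open. It does not contain $0$, so it is empty.

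(c) Cover $K$ by $D$ and finitely many boxes. For small $\delta$, each segment starting in $K$ lies in one of these sets and is shorter than all the $\lambda_V$. If it ended in $\bar D$ without lying in $\bar D$, then $\rho$ would have a negative interior minimum and be non-negative at the endpoints. The lemma excludes this.
\end{proof}

For the converse implications we use the following observation.

\begin{lem}\label{converse}
Let $\gamma$ be a geodesic with $\dot\gamma(0)\in T\partial D$ and $H_\phi(\dot\gamma(0))>0$. For small $\eps>0$, the arc $\gamma|_{[-\eps,\eps]}$ is a $C^1$ limit of curves in $D$ with the same endpoints, and it is strictly shorter than every curve in $D$ with those endpoints.
\end{lem}

\begin{proof}
The arc lies in $D$ except for $\gamma(0)$. In a box as above, the curves $\gamma(s)+k^{-1}(\eps^2-s^2)e_n$ lie in $D$ and converge to it as $k\to\infty$. By Lemma~\ref{segment}, the arc is the only shortest curve in $M$ between its endpoints, and it is not contained in $D$.
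\end{proof}

\subsection{Convexity of the domain and multiplicity}
Let $d^D$ and $d^{\bar D}$ be the distances computed with curves in $D$ and in $\bar D$. The domain is \emph{convex} if any $p,q\in D$ are joined by a geodesic in $D$ of length $d^D(p,q)$. Our compactness hypothesis is:
\begin{itemize}
\item[(K)] \emph{for all $p,q\in D$ and $r>0$, the curves in $\bar D$ from $p$ to $q$ of length at most $r$ lie in a compact subset of $\bar D$.}
\end{itemize}

\begin{remark}\label{balls}
The hypothesis in \cite{cgs} is that the closed balls $\bar B^{\bar D}_s(p,r)$, $p\in D$, of the symmetrized distance $\frac12\big(d^{\bar D}(p,x)+d^{\bar D}(x,p)\big)$ are compact. It implies (K), because every point $x$ of a curve as in (K) satisfies $d^{\bar D}(p,x)+d^{\bar D}(x,p)\le r+d^{\bar D}(q,p)$.
\end{remark}

The topological input is a classical argument of Serre \cite{ser}.

\begin{lem}\label{serre}
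Let $X$ be a connected manifold. If its loop space has finitely many path components and, over each field, non-zero homology in only finitely many degrees, then $X$ is contractible.
\end{lem}

\begin{proof}
The loop space of the universal cover $\tilde X$ is a component of that of $X$. Fix a field, and let $a$ and $b$ be the top degrees in which $\tilde X$ and its loop space have non-zero homology. In the spectral sequence of the path fibration, $E^2_{a,b}\ne0$, and all differentials into or out of this corner vanish. The total space is contractible, so $a=0$. Thus $\tilde X$ is acyclic over every field, hence over $\Z$, and it is contractible by the theorems of Hurewicz and Whitehead.

The group $\pi_1(X)$ is finite. If it were non-trivial, it would contain some $\Z/k$ with $k\ge2$. The manifold $\tilde X/(\Z/k)$ would then have the homology of the group $\Z/k$, which is non-zero in every odd degree. This is impossible, so $X=\tilde X$.
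\end{proof}

The next statement contains \cite[Theorem 1.3]{bcgs}, in the stronger form required in \cite{cgs}.

\begin{teo}\label{finsler}
For a $C^2$ domain $D$ satisfying {\rm(K)}, the following are equivalent:
\begin{itemize}
\item[(i)] $\partial D$ is infinitesimally (equivalently, locally) convex;
\item[(ii)] $D$ is convex;
\item[(iii)] for all $p,q\in D$, some curve in $D$ from $p$ to $q$ has length $d^D(p,q)$.
\end{itemize}
If they hold and $D$ is not contractible, any $p,q\in D$ are joined by arbitrarily long geodesics in $D$.
\end{teo}

\begin{proof}
Trivially (ii) implies (iii), and (iii) implies (i) by Lemma~\ref{converse}. Assume (i) and fix $p,q\in D$. Let $\Omega$ be the space of paths $[0,1]\to\bar D$ from $p$ to $q$, with the compact-open topology. Let $\Omega_r\subset\Omega$ consist of the curves with $E\le r^2$. It is non-empty for $r>d^D(p,q)$, since a curve shorter than $r$ can be parametrized on $[0,1]$ with speed at most $r$.

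\smallskip
\emph{Step 1: shortening.} To \emph{straighten} $\gamma$ on $[a,b]$ means to replace $\gamma|_{[a,b]}$ by the segment with the same endpoints. Given a compact $K\subset\bar D$, consider the paths $\gamma\in\Omega$ with $\gamma(a)\in K$ and $d(\gamma(a),\gamma(\tau))\le\delta(K)$ for all $\tau\in[a,b]$. By Proposition~\ref{boundary}(c), straightening maps this set continuously into $\Omega$. It is homotopic to the inclusion: straighten on $[a,\tau]$ and let $\tau$ run from $a$ to $b$. Applied to a curve, it either changes nothing or strictly lowers the energy.

Fix $r>d^D(p,q)$. By (K), the curves of $\Omega_r$ lie in the interior, relative to $\bar D$, of a compact set $K\subset\bar D$. Choose $N\ge2$ with $r/\sqrt N\le\delta(K)$. These curves have length at most $r/\sqrt N$ on any interval of size $1/N$, so straightening on such an interval maps $\Omega_r$ to itself. Let $A_r$ straighten on all the intervals $[i/N,(i+1)/N]$, and let $B_r$ straighten on the intervals between their consecutive midpoints.

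The vertices identify the set of polygons $P_r=A_r(\Omega_r)$ with the compact set
\begin{equation}\label{polygons}
\Big\{(x_1,\dots,x_{N-1})\in K^{N-1}:\ N\sum_{i=0}^{N-1}d(x_i,x_{i+1})^2\le r^2\Big\},
\end{equation}
where $x_0=p$ and $x_N=q$. The expression bounded in \eqref{polygons} is $E$, which is therefore continuous on $P_r$. The map $T=A_rB_r\colon P_r\to P_r$ is continuous, is homotopic in $\Omega$ to the inclusion, and does not raise $E$. If $E(T\gamma)=E(\gamma)$, then $B_r\gamma=\gamma$, so the polygon $\gamma$ is a geodesic across its vertices too. By Proposition~\ref{boundary}(b),
\begin{equation}\label{drop}
E(T\gamma)<E(\gamma)\quad\text{unless $\gamma$ is a geodesic contained in $D$.}
\end{equation}

\smallskip
\emph{Step 2: existence.} Let $\gamma$ minimize $E$ on $P_r$. By \eqref{drop} it is a geodesic in $D$. Since $A_r$ does not raise $E$, it also minimizes $E$ on $\Omega_r$. As $\Omega_{r'}\neq\emptyset$ for all $r'>d^D(p,q)$, we get $\ell_F(\gamma)^2=E(\gamma)\le d^D(p,q)^2$. This proves (ii).

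\smallskip
\emph{Step 3: multiplicity.} Suppose that all geodesics in $D$ from $p$ to $q$ are shorter than $R$. We claim that every compact $X\subset\Omega$ can be deformed within $\Omega$ into
\[
U=\{\gamma\in P_R: E(\gamma)<R^2\}.
\]
The paths of $X$ are equicontinuous and lie in a compact set. So straightening on a fine partition deforms $X$ into some $\Omega_r$ with $r>R$, and then $A_r$ deforms it into $P_r$. By \eqref{drop}, $E-E\circ T$ has a positive lower bound on the compact set $P_r\cap\{E\ge R^2\}$. Hence an iterate of $T$ takes $P_r$ into $\{E<R^2\}$. Applying $A_R$ proves the claim.

By \eqref{polygons} and the choice of $K$, the set $U$ is open in a finite power of $\bar D$. It is thus a topological manifold with boundary, and has no homology above its dimension. Singular cycles have compact support, so by the claim $\Omega$ has no homology above that dimension either. The claim also shows that every path component of $\Omega$ meets the compact set $P_R$. These components are open, because nearby paths are homotopic along segments, so there are finitely many of them.

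Finally, the inclusion of $D$ in the manifold with boundary $\bar D$ is a homotopy equivalence, so $\Omega$ has the homotopy type of the loop space of $D$. By Lemma~\ref{serre}, $D$ is contractible.
\end{proof}

From now on, a \emph{convex} boundary is one that is infinitesimally, or equivalently locally, convex.

\section{Causally convex boundaries in stationary spacetimes}\label{s3}

The results of this section come from \cite{cjm,cgs}. We prove them to keep the paper self-contained.

\subsection{The Fermat metric and light-convexity}
Let $L=S\times\R$ carry the $C^{1,1}_{\rm loc}$ standard stationary metric
\[
g=g_0+2\omega_0\,\de t-\beta\,\de t^2 ,
\]
where $g_0$, $\omega_0$ and $\beta$ are a Riemannian metric, a one-form and a positive function on $S$, and $\partial_t$ points to the future. Put $\omega=\omega_0/\beta$ and $h=g_0/\beta+\omega^2$, so that
\[
g=\beta\big(h-(\de t-\omega)^2\big).
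\]
As $\|\omega\|_h<1$, the \emph{Fermat metric} $F=\sqrt h+\omega$ is a Finsler metric of Randers type on $S$, with $C^{1,1}_{\rm loc}$ fundamental tensor. A non-zero vector $(y,\tau)$ is future-pointing causal if and only if $\tau\ge F(y)$, with equality exactly when it is lightlike. So a future-pointing causal curve $(x,t)\colon[0,1]\to L$ satisfies
\begin{equation}\label{arrival}
t(1)-t(0)\ge\ell_F(x),\quad\text{with equality if it is lightlike.}
\end{equation}

\begin{prop}\label{fermat}
Up to increasing reparametrization, the future-pointing lightlike geodesics of $L$ are the curves $(x,t)$ such that $x$ is a non-constant $F$-geodesic and $\dot t=F(\dot x)$.
\end{prop}

\begin{proof}
Unparametrized lightlike geodesics are conformally invariant, so we may use the Lagrangian $\frac12h(\dot x,\dot x)-\frac12(\dot t-\omega(\dot x))^2$. Its equation for $t$ says that $c=\dot t-\omega(\dot x)$ is constant. Its equations for $x$ are then those of $\frac12h(\dot x,\dot x)+c\,\omega(\dot x)$. The curve is future-pointing and lightlike exactly when $\sqrt{h(\dot x,\dot x)}=c>0$. For curves of constant $h$-speed $c$, these equations are $c$ times the Euler--Lagrange equations of $F$.
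\end{proof}

Let $D\subset S$ be a $C^2$ domain and put $\Phi(x,t)=\phi(x)$. The hypersurface $\partial D\times\R$ is \emph{infinitesimally light-convex} if $\operatorname{Hess}^g\Phi(\zeta,\zeta)\le0$ for all lightlike $\zeta$ tangent to it. It is \emph{locally light-convex} if, at each of its points, $\exp\zeta\notin D\times\R$ for all sufficiently small such $\zeta$. \emph{Time-convexity} is defined in the same two ways with timelike vectors. Along a geodesic $z$ we have $(\Phi\circ z)''=\operatorname{Hess}^g\Phi(\dot z,\dot z)$, so each local notion implies the infinitesimal one.

\begin{cor}\label{lightconvex}
Infinitesimal and local light-convexity of $\partial D\times\R$ are both equivalent to the convexity of $\partial D$ for $F$.
\end{cor}

\begin{proof}
At a critical point of $\Phi\circ z=\phi\circ x$, the sign of the second derivative does not depend on the parametrization. By Proposition~\ref{fermat}, the two infinitesimal notions agree. If they hold, Proposition~\ref{boundary}(a) gives local light-convexity: by \eqref{arrival}, a lightlike geodesic on $[-1,1]$ with small initial velocity projects to a short $F$-geodesic.
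\end{proof}

\subsection{Proper time as a coordinate}\label{proper}
Let $\R_u$ be a line with coordinate $u$. The metric $g_1=\de u^2+g$ on $L_1=\R_u\times L$ is standard stationary over $\R_u\times S$, with Fermat metric
\[
F_\beta(v,y)=\sqrt{h(y,y)+v^2/\beta}+\omega(y).
\]
Given a future-pointing causal curve $z=(x,t)\colon[0,1]\to L$, put
\[
u(s)=\int_0^s\sqrt{-g(\dot z,\dot z)},\qquad \hat z=(u,x).
\]
The Lorentzian length of $z$ is $u(1)$, and $(u,z)$ is lightlike in $L_1$. Hence
\begin{equation}\label{arrival1}
t(1)-t(0)=\ell_{F_\beta}(\hat z).
\end{equation}
Conversely, a curve $(u,x)$ with $u(0)=0$ and $\dot u>0$ equals $\hat z$ for the timelike curve $z$ defined by $\dot t=F_\beta(\dot u,\dot x)$, with any chosen $t(0)$.

The geodesics of $g_1$ are the pairs $(u,z)$ with $u$ affine and $z$ a geodesic of $g$. So Proposition~\ref{fermat}, applied to $L_1$, shows that \emph{future-pointing timelike geodesics of length $\ell>0$ correspond, up to parametrization, to $F_\beta$-geodesics along which $u$ goes from $0$ to $\ell$}.

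\begin{cor}\label{timeconvex}
Infinitesimal and local time-convexity of $\partial D\times\R$ are both equivalent to the convexity of $\R_u\times\partial D$ for $F_\beta$.
\end{cor}

\begin{proof}
The lightlike vectors of $L_1$ are the vectors $\big(\pm\sqrt{-g(\zeta,\zeta)},\zeta\big)$ with $\zeta$ causal, and on them the $g_1$-Hessian of $\Phi$ equals $\operatorname{Hess}^g\Phi(\zeta,\zeta)$. A causal vector tangent to $\partial D\times\R$ is a limit of timelike tangent vectors $\zeta\pm\eps\partial_t$. Hence infinitesimal time-convexity in $L$ is equivalent to infinitesimal light-convexity in $L_1$. Also, local light-convexity in $L_1$ implies local time-convexity in $L$. Now apply Corollary~\ref{lightconvex} to $L_1$.
\end{proof}

\section{Applications to causal simplicity and lensing}\label{s4}

In this section $(S\times\R,g)$ is a standard stationary spacetime with $C^{1,1}_{\rm loc}$ metric, and $D\subset S$ is a $C^2$ domain. We write $w=(p,t_p)$ for an event and $l_q=\{q\}\times\R$ for a stationary line, with $p,q\in D$. The \emph{arrival time} of a curve from $w$ to $l_q$ is the final value of $t$. All connecting curves are required to lie in $D\times\R$.

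\subsection{Light rays}
Recall that a spacetime is \emph{causally simple} if it has no closed causal curves and all the causal futures and pasts $J^\pm(w)$ are closed. The following is \cite[Theorem 5.3]{cgs}.

\begin{teo}\label{light}
Suppose that the balls $\bar B_s^{\bar D}(p,r)$ of the Fermat metric are compact, or just that $(D,F)$ satisfies {\rm(K)}. Then the following are equivalent:
\begin{enumerate}
\item $(D\times\R,g)$ is causally simple;
\item $D$ is convex for $F$;
\item $\partial D$ is convex for $F$;
\item $\partial D\times\R$ is light-convex, infinitesimally or locally;
\item whenever $p\ne q$, a future-pointing lightlike geodesic minimizes the arrival time among the future-pointing causal curves from $w$ to $l_q$;
\item whenever $p\ne q$, a past-pointing lightlike geodesic maximizes the arrival time among the past-pointing causal curves from $w$ to $l_q$.
\end{enumerate}
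If they hold and $D$ is not contractible, every $w$ is joined to every $l_q$ by a sequence of future-pointing lightlike geodesics, and by a sequence of past-pointing ones, with diverging arrival times.
\end{teo}

\begin{proof}
Theorem~\ref{finsler} and Corollary~\ref{lightconvex} give (2)$\Leftrightarrow$(3)$\Leftrightarrow$(4).

Curves with nowhere vanishing velocity suffice to compute $d^D$, and they lift to lightlike curves. By \eqref{arrival}, the infimum of the future arrival times, over causal or over lightlike curves, is therefore $t_p+d^D(p,q)$. Likewise, the supremum of the past arrival times is $t_p-d^D(q,p)$. Proposition~\ref{fermat} now gives (2)$\Leftrightarrow$(5) and (2)$\Leftrightarrow$(6), and it reduces the multiplicity statement to Theorem~\ref{finsler}.

There are no closed causal curves, since $t$ is strictly monotone along causal curves. If (2) holds, the extremal arrival times are attained, and one can continue along $l_q$. Thus
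\[
J^+(w)=\{(q,t):t\ge t_p+d^D(p,q)\},\qquad J^-(w)=\{(q,t):t\le t_p-d^D(q,p)\}.
\]
These sets are closed because $d^D$ is continuous, which proves (1). Conversely, if $J^+(w)$ is closed, it contains $(q,t_p+d^D(p,q))$. By \eqref{arrival}, a causal curve from $w$ to this event projects to a shortest curve in $D$. So (1) implies condition (iii) of Theorem~\ref{finsler}, and hence (2).
\end{proof}

\subsection{Massive particles}
We come to the main result, \cite[Theorem 5.7]{cgs}.

\begin{teo}\label{time}
Suppose that the balls $\bar B_s^{\bar D}(p,r)$ of the Fermat metric are compact, or just that $(D,F)$ satisfies {\rm(K)}.
\begin{itemize}
\item[(A)] The hypersurface $\R_u\times\partial D$ is convex for $F_\beta$ if and only if, for all $\ell>0$, $w$ and $l_q$, there is a future-pointing timelike geodesic of length $\ell$ from $w$ to $l_q$ which minimizes the arrival time among the future-pointing causal curves of length $\ell$ from $w$ to $l_q$.
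\item[(B)] If this holds and $D$ is not contractible, then for all $\ell>0$, $w$ and $l_q$ there is a sequence of future-pointing timelike geodesics of length $\ell$ from $w$ to $l_q$ with diverging arrival times.
\end{itemize}
\end{teo}

The hypothesis concerns $D$, so we first transfer it to $\R_u\times D$.

\begin{lem}\label{lift}
If $(D,F)$ satisfies {\rm(K)}, so does $(\R_u\times D,F_\beta)$.
\end{lem}

\begin{proof}
Consider the curves $(u,x)$ in $\R_u\times\bar D$ with given endpoints in $\R_u\times D$ and length at most $r$. Since $F(y)\le F_\beta(v,y)$, the curves $x$ stay in a compact set $K\subset\bar D$. The function $F_\beta$ is positive off the zero section, homogeneous and independent of $u$, so $F_\beta(v,y)\ge c|v|$ over $K$ for some $c>0$. Hence $|u-u(0)|\le r/c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{time}]
Suppose that $\R_u\times\partial D$ is convex. By Lemma~\ref{lift} and Theorem~\ref{finsler}, some $F_\beta$-geodesic is a shortest curve in $\R_u\times D$ from $(0,p)$ to $(\ell,q)$. By Subsection~\ref{proper}, it corresponds to a timelike geodesic of length $\ell$ from $w$ to $l_q$. For any competing causal curve $z$, the curve $\hat z$ also goes from $(0,p)$ to $(\ell,q)$ in $\R_u\times D$, so by \eqref{arrival1} $z$ arrives no earlier. If $D$ is not contractible, neither is $\R_u\times D$. Theorem~\ref{finsler} then provides arbitrarily long geodesics between the same two points, and \eqref{arrival1} gives (B).

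Suppose now that $\R_u\times\partial D$ is not convex. By Corollary~\ref{timeconvex}, $\operatorname{Hess}^g\Phi$ is positive on some future-pointing timelike vector tangent to $\partial D\times\R$. The timelike geodesic with this velocity corresponds to an $F_\beta$-geodesic with $\dot u>0$, to which Lemma~\ref{converse} applies. After a translation in $u$, the arc given by that lemma goes from $(0,p)$ to $(\ell,q)$, with $\ell>0$ and $p,q\in D$.

Let $z$ be any future-pointing causal curve of length $\ell$ from $w=(p,t_p)$ to $l_q$. Then $\hat z$ is strictly longer than the arc. So it is also longer than some curve in $\R_u\times D$ with the same endpoints which is $C^1$-close to the arc, and which therefore has $\dot u>0$. This curve corresponds to a timelike curve of length $\ell$ from $w$ to $l_q$ that arrives before $z$. Hence no minimizer exists.
\end{proof}

\begin{remark}
The other formulations in \cite[Remark 5.8(2)]{cgs} follow too. By Corollary~\ref{timeconvex}, the condition in (A) is the time-convexity of $\partial D\times\R$. By Lemma~\ref{lift} and Theorem~\ref{light} applied to $L_1$, it is also equivalent to the convexity of $(\R_u\times D,F_\beta)$, to the light-convexity of $\R_u\times\partial D\times\R$, and to the causal simplicity of $(\R_u\times D\times\R,g_1)$. Replacing $t$ by $-t$ reverses $F$, preserves (K), and gives the past-pointing statements.
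\end{remark}

\subsection{Appendix: comparison with the earlier techniques}
\begin{enumerate}
\item \emph{The boundary.} The idea of comparing $H_\phi$ with its value at a projection onto $T\partial D$ is taken from \cite[Proposition 3.2]{bcgs}, which credits earlier work of Germinario; see also \cite{cap}. There the inequality is used only for $\rho\ge0$. A comparison with solutions of a linear equation excludes tangencies, and a separate connectedness argument in a convex neighbourhood confines short geodesics. Allowing $\rho$ to change sign lets Lemma~\ref{ode} replace both arguments. That lemma is a variant of the familiar maximum principle on short intervals \cite[Chapter 1]{pw}. A $C^2$ boundary needs no extra work, because the only term that is not Lipschitz, $\de^2f$, cancels.

\item \emph{The global argument.} In \cite{bcgs} one needs the Palais--Smale condition for each penalized functional, the regularity of its critical points, estimates uniform in the penalty, and a limit procedure. None of these occurs here. The map $T$ is Birkhoff's \cite{bir}, and the straightening homotopy is the one in \cite[\S16]{mil}. By Proposition~\ref{boundary}, they work unchanged in $\bar D$.

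\item \emph{Topology.} The earlier proof uses Lusternik--Schnirelmann theory and the theorem of Fadell and Husseini \cite{fh} on the category of loop spaces. Step 3 deforms all compact families into one finite-dimensional manifold, so Lemma~\ref{serre} is enough. No non-degeneracy of the geodesics is needed.

\item \emph{The spacetime.} The Fermat metric and the extra coordinate $u$ are used as in \cite{cjm,cgs}, and the description of $J^\pm(w)$ is that of \cite{cjs}. The Hessian computations of \cite[Section 3]{cgs} are avoided, since only the sign of a second derivative at a critical point matters.
\end{enumerate}

\section{Conclusions}\label{s5}

The existence and multiplicity theorems of \cite{cgs} rest on three facts:
\begin{itemize}
\item arrival time is a Randers length, once proper time is added as a coordinate;
\item an infinitesimally convex boundary confines short geodesics to the closed domain, by Lemma~\ref{ode};
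\item if the geodesics between two points have bounded length, shortening bounds the degrees in which the loop space has homology and the number of its components, which forces the domain to be contractible.
\end{itemize}

\end{document}
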